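\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\Hm{\mathcal{H}^{\mathrm{mat}}}
\def\HX{\mathcal{H}^{X}}
\def\res{\langle z^{-1}\rangle}
\def\T{{\mathsf T}}
\def\m{\mathfrak{m}}
\def\id{\mathrm{id}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Tor{\mathrm{Tor}}
\def\Ext{\mathrm{Ext}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Non-commutative changes of co-ordinates\\ and quantum homogeneous curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An affine variety is a quantum homogeneous space if its co-ordinate ring is a
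co-ideal sub-algebra of a Hopf algebra which is faithfully flat over it.
Kr\"ahmer and Tabiri asked which varieties have this property. We answer
their question for all reduced complex affine curves: such a curve is a
quantum homogeneous space if and only if it is Gorenstein. In particular,
every smooth affine curve is one, whatever its genus and its canonical class.
The Hopf algebra consists of changes of co-ordinates with non-commutative
coefficients, and it resembles the Hopf algebras of series of Brouder,
Frabetti and Krattenthaler. To prove that it does not collapse, we construct
infinite-dimensional representations from vector bundles on a very singular
compactification of the curve. Finally, we show that pointed Hopf algebras
can only produce curves with trivial canonical bundle, and that, for a very
general once-punctured curve of genus at least two, no finite-dimensional
representation can move the base point.
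\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\bf Introduction}

If an algebraic group acts transitively on an affine variety, then the
co-ordinate ring of the variety is a right co-ideal sub-algebra of the
co-ordinate ring of the group, and the latter is faithfully flat over the
former. Accordingly, a right co-ideal sub-algebra $B$ of an arbitrary Hopf
algebra $H$ is called a {\em quantum homogeneous space} if $H$ is faithfully
flat as a left and as a right $B$-module, cf.~\cite{BT,MW}. A commutative
algebra can be a quantum homogeneous space without being a classical one. For
instance, K.~R.~Goodearl and J.~J.~Zhang \cite[Construction~1.2]{GZ} found
such a structure on the cusps $y^m=x^n$, and U.~Kr\"ahmer and A.~Tabiri
\cite{KT} found one on the nodal cubic. The latter authors asked which affine
varieties are quantum homogeneous spaces, and they conjectured that all plane
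curves are. K.~Brown and A.~Tabiri \cite{BT} took up the question for curves.
They suspected that the Gorenstein property is necessary, and they treated
the curves $f(y)=g(x)$ in which each of $f$ and $g$ has degree at most $5$ or
is a power of the variable.

All these curves are plane, so their canonical bundle is trivial, and the
Hopf algebras used are pointed. We shall see that the two facts are related:
a pointed Hopf algebra can never produce a curve with non-trivial canonical
bundle. A general smooth affine curve of genus at least two therefore needs
a different mechanism.

In this paper, we prove that a reduced complex affine curve is a quantum
homogeneous space if and only if it is Gorenstein (Theorems~\ref{main}
and~\ref{converse}). The curve may be singular, reducible or disconnected,
and there is no condition on its canonical class.

Our construction is related to the work of Ch.~Brouder, A.~Frabetti and
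Ch.~Krattenthaler \cite{BFK}. They observed that substitutions with
non-commutative coefficients need not form a group, and yet give rise to a
Hopf algebra, whose co-product is a formal residue of generating series. They
also showed that non-commutative invertible series combine with changes of
the variable into a semi-direct Hopf algebra, provided that the coefficients
of the changes of variable commute. We apply the idea of non-commutative coefficients to a curve $X$,
viewed as a finite covering of the $x$-line. The variable $x$ is translated
by a central element $t$, and a basis of the functions on $X$ over $\C[x]$
is multiplied by an invertible matrix series with non-commutative
coefficients. The resulting Hopf algebra $\HX$ is of the universal kind
introduced by Yu.~I.~Manin \cite{Manin} and D.~Tambara \cite{Tambara}.

The difficulty is to show that $\HX$ is large enough to move the points of
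$X$. Its size depends on the degrees allowed in the matrix series, that is,
on a compactification $Y$ of $X$. Moreover, the antipode brings in all the
powers of the canonical bundle of $Y$, and hence infinitely many conditions.
We choose $Y$ of very large arithmetic genus, with a generic divisor at
infinity, and we then satisfy the conditions one after the other by
extensions of vector bundles. Several tools come from elsewhere. Sheaves on a
product of curves, and their iterated duals, are used as in M.~Van den
Bergh's paper \cite{VdB}. The estimates rest on the regularity of
D.~Mumford \cite{Mumford} and on the kernel bundles and duality of M.~Green
and R.~Lazarsfeld \cite{Green,Laz}. The passage to the limit is a form of
D.~Quillen's small object argument \cite{Quillen}.

We do not treat non-reduced curves or varieties of higher dimension, and we
use that $\C$ is uncountable and of characteristic zero. We do not claim that
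$\HX$ is finitely generated or Noetherian, and we make no statement about the
particular Hopf algebras of \cite{BT}.

The plan of the paper is the following. In Section~\ref{hopf}, we define the
Hopf algebra of matrix series and its quotient $\HX$. In
Section~\ref{compact}, we choose the compactification. In
Section~\ref{bundles}, we construct sheaves of infinite rank on the fibre
product of two copies of it. In Section~\ref{qhs}, we turn these sheaves into
representations of $\HX$, and we deduce faithful flatness. Finally, in
Section~\ref{canonical}, we study the canonical module of an arbitrary
quantum homogeneous curve. This gives the converse statement, and it shows
that non-pointed Hopf algebras and infinite-dimensional representations
cannot be avoided.

Throughout, a {\em curve} is a reduced scheme of finite type over $\C$, all
of whose components have dimension one. We write $B=\C[X]$ for the
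co-ordinate ring of the affine curve $X$, and $\m_y$ for the maximal ideal of
a point $y$.


\section{Non-commutative Hopf algebra of changes of co-ordinates}
\label{hopf}

In this section we introduce a matrix version of the semi-direct Hopf algebra
of \cite[Section~3]{BFK}. Then we let it co-act on the functions on a curve,
and we pass to the quotient which respects their product.

\subsection{Invertible matrix series and translations}

Fix integers $d_0,\dots,d_{r-1}$. Consider the pairs $(t,U)$, where $t\in\C$
and $U(x)\in GL_r(\C[x])$ satisfies $\deg U_{ij}\le d_j-d_i$. They form a
group with the law
\[
(t,U)\,(t',U')=\big(t+t',\,U(x)\,U'(x+t)\big).
\]
If the coefficients of $U$ do not commute, then the transpose $U^\T$ need not
be invertible. As in the free Hopf algebras of \cite{Takeuchi,Schauenburg},
we therefore adjoin all iterated inverse transposes.

\begin{definition}
Let $\Hm$ be the algebra generated by a central element $t$ and by the
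coefficients of $r\times r$ matrices $U^{(m)}(x)$, $m\in\Z$. Their entries
are polynomials in a central variable $x$ with
\begin{equation}\label{degree}
\deg U^{(m)}_{ij}(x)\le(-1)^m(d_j-d_i),
\end{equation}
an entry being zero if the bound is negative. The relations are the
coefficients of
\begin{equation}\label{inverse}
U^{(m)}(x)\,U^{(m+1)}(x)^\T=U^{(m+1)}(x)^\T\,U^{(m)}(x)=1 .
\end{equation}
\end{definition}

A subscript $[k]$ indicates that an element is placed in the $k$-th tensor
factor. As in \cite{BFK}, the symbol $\res$ extracts the coefficient of
$z^{-1}$, and fractions are expanded in powers of $z^{-1}$.

\begin{proposition}
The algebra $\Hm$ is a Hopf algebra with bijective antipode. The element $t$
is primitive and, for $U=U^{(m)}$, we have $\varepsilon\,U(x)=1$ and
\begin{align}
\Delta U(x)&=\res\,\frac{U_{[1]}(x)\,U_{[2]}(z)}{z-x-t_{[1]}}
=U_{[1]}(x)\,U_{[2]}(x+t_{[1]}),\label{coproduct}\\
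S\,U(x)&=U^{(m+1)}(x-t)^\T .\label{antipode}
\end{align}
\end{proposition}

\begin{proof}
These formulae respect the bounds \eqref{degree}. Put $V=U^{(m+1)}$ and
$y=x+t_{[1]}$. Since $t$ is central, the entries of $V_{[1]}(x)$ commute with
those of $V_{[2]}(y)$. Hence
$(\Delta V(x))^\T=V_{[2]}(y)^\T V_{[1]}(x)^\T$, which is the inverse of
$\Delta U(x)$. Thus $\Delta$ respects \eqref{inverse}. It is co-associative,
because
\begin{align*}
(\Delta\otimes\id)\Delta U(x)&=\res\,
\frac{U_{[1]}(x)\,U_{[2]}(x+t_{[1]})\,U_{[3]}(z)}{z-x-t_{[1]}-t_{[2]}},\\
(\id\otimes\Delta)\Delta U(x)&=\res\,
\frac{U_{[1]}(x)\,U_{[2]}(z)\,U_{[3]}(z+t_{[2]})}{z-x-t_{[1]}}
\end{align*}
are both equal to
$U_{[1]}(x)U_{[2]}(x+t_{[1]})U_{[3]}(x+t_{[1]}+t_{[2]})$. The co-unit axiom
is clear.

The anti-homomorphism given by \eqref{antipode} and $St=-t$ sends the
relations \eqref{inverse} for $m$ to those for $m+1$, evaluated at $x-t$. The
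two antipode axioms on $U(x)$ read $V(x-t)^\T U(x-t)=1$ and
$U(x)V(x)^\T=1$. Finally, $S^2$ fixes $t$ and sends $U^{(m)}(x)$ to
$U^{(m+2)}(x)$, so $S$ is bijective.
\end{proof}

\subsection{Co-action on the functions on a curve}
\label{coaction}

Suppose that $x\in B$ is such that $B$ is a free $\C[x]$-module with basis
$e_0,\dots,e_{r-1}$. We define a linear map $\rho:B\to B\otimes\Hm$ by the
substitution
\begin{equation}\label{rho}
\rho\big(f(x)e_j\big)=\sum_i e_i\,f(x+t)\,U^{(0)}_{ij}(x),\qquad f\in\C[x],
\end{equation}
where $x$ and $e_i$ stand in the first tensor factor. By \eqref{coproduct},
this is a right co-action. By \eqref{degree}, the finite-dimensional spaces
spanned by the $x^ke_j$ with $k+d_j\le n$ are sub-co-modules. However, $\rho$
is not yet multiplicative.

\begin{lemma}\label{ideal}
Let $H$ be a Hopf algebra with bijective antipode, and let $f$ be a linear
map between finite-dimensional right co-modules with matrices $u$ and $u'$.
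Then the ideal $J$ generated by the entries of $g=u'f-fu$ is a Hopf ideal,
and $S(J)=J$.
\end{lemma}

\begin{proof}
We have $\Delta g=u'_{[1]}g_{[2]}+g_{[1]}u_{[2]}$ and $\varepsilon g=0$. Since
$Su=u^{-1}$ and $(S^{-1}u)^\T=(u^\T)^{-1}$, and likewise for $u'$, we get
\[
Sg=-u'^{-1}g\,u^{-1},\qquad (S^{-1}g)^\T=-(u^\T)^{-1}g^\T(u'^\T)^{-1}.
\qedhere
\]
\end{proof}

\begin{definition}
Let $\HX$ be the quotient of $\Hm$ by the ideal generated by the
coefficients, with respect to a basis of $B$, of $\rho(1)-1\otimes1$ and of
all $\rho(b)\rho(b')-\rho(bb')$.
\end{definition}

We apply Lemma~\ref{ideal} to the unit and the product of $B$, restricted to
finite-dimensional sub-co-modules. It follows that $\HX$ is a Hopf algebra
with bijective antipode, and that $B$ is a right $\HX$-co-module algebra.

\begin{remark}
Nothing so far prevents $t$ from being zero in $\HX$. Everything depends on
the choice of $x$, of the basis $e_j$ and of the integers $d_j$. We make this
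choice in the next section.
\end{remark}


\section{Compactification of a Gorenstein curve}
\label{compact}

In this section and in the next two, $X$ is a Gorenstein affine curve. We
first compactify $X$ by means of a plane model of very large degree. Then we
choose a divisor at infinity in general position with respect to the
canonical bundle.

We use Serre duality and duality for finite morphisms freely. We write
$P=\bigoplus_jP_j$ for the homogeneous co-ordinate ring of $\PP^2$, with
$P_j=0$ for $j<0$. We also recall Mumford's criterion
\cite[Lecture~14]{Mumford}: if $K$ is a coherent sheaf on $\PP^2$ and
$H^1(K(n-1))=H^2(K(n-2))=0$, then $K(n)$ is globally generated.

\subsection{A plane model of large degree}

Choose $y_1\in B$ such that $B$ is finite over $\C[y_1]$. The \'etale algebra
$B\otimes_{\C[y_1]}\C(y_1)$ is generated over $\C(y_1)$ by one element
$y_2\in B$. Then $B_0=\C[y_1,y_2]$ has finite codimension $\delta$ in $B$.
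Let $C\subset\PP^2$ be the closure of the plane curve $\mathrm{Spec}\,B_0$.
Denote its components by $C_k$, their degrees by $a_k$, and the degree of $C$
by $a$. Let $\delta_k$ be the codimension, in its normalisation, of the
semi-local ring of $C_k$ at the points at infinity.

We have $\delta_k=\binom{a_k-1}2-g_k$, where $g_k$ is the arithmetic genus of
the curve obtained by normalising $C_k$ at infinity. If we replace $y_2$ by
$y_2+y_1^\mu$, then $B_0$, $\delta$ and $g_k$ do not change, while each $a_k$
tends to infinity with $\mu$. Hence we may assume that
\begin{equation}\label{large}
a\ge2\delta+9,\qquad \delta_k>10\,a_k\quad\text{for all }k.
\end{equation}

Let $Y$ be the projective curve obtained by gluing $X$ to a neighbourhood of
the points at infinity of $C$. It is Gorenstein, because plane curves are.
There is a finite morphism $\nu:Y\to C$, which is an isomorphism outside
finitely many points of $X$. We denote by $Y_k$ the component above $C_k$,
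and by $\omega$ the canonical bundle of $Y$. For a sheaf $E$ on $Y$ we put
$E(j)=E\otimes\nu^*\OO(j)$. We often omit the symbol of the tensor product
with a line bundle.

\begin{lemma}\label{plane}
\begin{enumerate}
\item[(i)] There is an effective Cartier divisor $D$ on $Y$ such that
$\omega=\OO(a-3)(-D)$ and $\OO(\delta)(-D)$ is globally generated.
\item[(ii)] We have $H^0(\OO_Y(j))=P_j$ for all $j\le2$.
\item[(iii)] The degree of $\omega$ on $Y_k$ is at least $6a_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak c\subset\OO_C$ be the conductor of $\nu$. By duality,
$\nu_*\omega=\mathfrak c(a-3)$, and $\OO_C/\mathfrak c$ has length $\delta$.
As $\omega$ is invertible, $\mathfrak c=\OO_Y(-D)$ for an effective Cartier
divisor $D$ of degree $2\delta$. A subscheme of length $\delta$ of $\PP^2$
imposes independent conditions on the forms of each degree $n\ge\delta-1$. By
Mumford's criterion, its ideal sheaf twisted by $\OO(\delta)$ is globally
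generated. This proves (i).

The independence also gives $H^1(\mathfrak c(n))\cong H^1(\OO_C(n))$ for
$n\ge\delta-1$. Taking $n=a-3-j$ and dualising, we get
$H^0(\OO_Y(j))=H^0(\OO_C(j))=P_j$. Finally, the degree in (iii) is at least
$(a-3)a_k-2\delta\ge6a_k$.
\end{proof}

\subsection{The divisor at infinity}

Let $\OO_\infty$ be the semi-local ring of $Y$ at the points of
$Y\setminus X$, and let $\widetilde\OO$ be its normalisation. Fix an ideal
$\mathfrak f$ of finite codimension in $\widetilde\OO$ which is contained in
$\OO_\infty$ and in the radical of $\widetilde\OO$. The group
$\Gamma=(\widetilde\OO/\mathfrak f)^\times$ is an open subset of a vector
space.

For a line bundle $N$ on $Y$ and $u\in\widetilde\OO^\times$, let $N^{[u]}$ be
the sheaf of rational sections of $N$ which coincides with $N$ on $X$ and
with $uN$ at infinity. It is a line bundle, and it depends only on the class
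of $u$ in $\Gamma$.

\begin{lemma}\label{generic}
If $N$ has degree $5a_k$ on each $Y_k$, then $H^0(N^{[u]})=0$ for all $u$ in
a non-empty open subset of $\Gamma$.
\end{lemma}

\begin{proof}
As $Y$ is reduced, it suffices to treat the restriction to one component
$Y_k$. Let $\OO_k\subset\widetilde\OO_k$ be the semi-local ring of $Y_k$ at
infinity and its normalisation. Let $V$ be the space of sections of the
pull-back of $N$ to the curve obtained by normalising $Y_k$ at infinity. Then
$\dim V\le5a_k+1$. After trivialising $N$ at infinity, the sections of
$N^{[u]}$ on $Y_k$ are the $\sigma\in V$ with $u^{-1}\sigma\in\OO_k$.

If $\sigma\ne0$, then $\sigma\widetilde\OO_k$ has codimension at most $5a_k$
in $\widetilde\OO_k$. Hence the linear map
\[
\widetilde\OO/\mathfrak f\longrightarrow\widetilde\OO_k/\OO_k,
\qquad v\mapsto v\sigma,
\]
has rank at least $\delta_k-5a_k$. Therefore the pairs
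$([\sigma],u)\in\PP(V)\times\Gamma$ with $u^{-1}\sigma\in\OO_k$ form a closed
set of dimension at most $\dim\Gamma+10a_k-\delta_k$. By \eqref{large}, its
projection to $\Gamma$ is not dense.
\end{proof}

\begin{proposition}\label{boundary}
There are a finite flat morphism $\pi:Y\to\PP^1$ with
$\pi^{-1}(\mathbb A^1)=X$ and an integer $\kappa\ge1$ such that
$L=\pi^*\OO(1)$ satisfies
\[
H^0\big(\omega^sL^n(5)\big)=0\qquad
\text{if }s+\kappa n\le0\text{ and }(s,n)\ne(0,0).
\]
\end{proposition}

\begin{proof}
The component $Y_k$ has at most $a_k$ branches at infinity. By
Lemma~\ref{plane}(iii), we can choose $f\in\widetilde\OO$ which vanishes at
every branch at infinity, and whose total order on each $Y_k$ is the degree
of $\omega$ on $Y_k$. For $u\in\widetilde\OO^\times$, let $\partial_u$ be the
Cartier divisor which is trivial on $X$ and has the equation $uf$ at
infinity. The line bundle $\eta_u=\omega(-\partial_u)$ has degree zero on
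every component, and $\eta_u^s(5)=(\eta_1^s(5))^{[u^s]}$.

For $s\ne0$ the map $u\mapsto u^s$ is dominant on $\Gamma$, since its
differential at $1$ is multiplication by $s$. As $\C$ is uncountable,
Lemma~\ref{generic} provides one $u$ with $H^0(\eta_u^s(5))=0$ for all
$s\ne0$.

For large $\kappa$, the divisor $\kappa\partial_u$ is effective with support
$Y\setminus X$, and $L=\OO(\kappa\partial_u)$ is ample and globally
generated. Its canonical section, together with a section which does not
vanish on $Y\setminus X$, defines $\pi$. This morphism is finite because $L$
is ample, and it is flat because $Y$ is a reduced curve.

Now $\omega^sL^n=\omega^{s+\kappa n}\eta_u^{-\kappa n}$. If $s+\kappa n=0$,
then $n\ne0$, and the claim holds by the choice of $u$. If $s+\kappa n<0$,
then $\omega^sL^n(5)$ has negative degree on every component, by
Lemma~\ref{plane}(iii).
\end{proof}

In particular, $\omega$ and $L$ generate a free Abelian group $\mathcal P$ of
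rank two in $\mathrm{Pic}\,Y$. We call $N=\omega^sL^n$ {\em positive} if
$s+\kappa n\ge1$, and {\em negative} if it is neither positive nor trivial.
Thus $H^0(N(5))=0$ for negative $N$. If $N$ is positive, then $N^{-1}$ is
negative, and $\omega N^{-1}$ is negative unless $N=\omega$.

Since $H^0(\OO_Y)=\C$, Grothendieck's splitting theorem gives
\begin{equation}\label{splitting}
\pi_*\OO_Y=\bigoplus_{j=0}^{r-1}\OO(-d_j\infty)\,e_j,
\qquad e_0=1,\quad d_0=0,\quad d_j>0\ \text{ for }j>0 .
\end{equation}
From now on, $\HX$ is the Hopf algebra of Section~\ref{coaction} attached to
the function $x=\pi|_X$, to this basis $e_j$ and to these integers $d_j$.


\section{Sheaves with trivial direct images}
\label{bundles}

In this section we construct sheaves on a fibre product of two copies of $Y$
whose direct images on both copies are trivial, and remain so after twisting
by opposite powers of the two canonical bundles. We first isolate a class of
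vector bundles on $Y$ which is preserved by each step of the construction.

\subsection{Small and admissible vector bundles}

\begin{definition}
A vector bundle $F$ on $Y$, possibly zero, is {\em small} if
\begin{enumerate}
\item[(S1)] the map $H^0(F)\otimes P_j\to H^0(F(j))$ is bijective for all
$j\le2$;
\item[(S2)] $H^0(FN(j))=0$ for all negative $N\in\mathcal P$ and all $j\le2$.
\end{enumerate}
A vector bundle $G$ on $Y$ is {\em admissible} if $G^\vee$ is globally
generated and if, in the resulting exact sequence
\begin{equation}\label{hull}
0\to G\to V\otimes\OO_Y\to F\to0,\qquad V=H^0(G^\vee)^*,
\end{equation}
the bundle $F$ is small and the map $V\to H^0(F)$ is surjective.
\end{definition}

For instance, $\OO_Y$ is small by Lemma~\ref{plane}(ii) and
Proposition~\ref{boundary}. It is also admissible, with $F=0$. The next lemma
is the main estimate of the paper.

\begin{lemma}\label{key}
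If $F_0$ is small and $N\in\mathcal P$ is positive, then $G=F_0N^{-1}$ is
admissible.
\end{lemma}

\begin{proof}
Put $E=G^\vee$. The graded $P$-module $\Gamma_*E=\bigoplus_nH^0(E(n))$ is
Cohen--Macaulay of dimension two, so it has a minimal free resolution
$0\to Q_1\to Q_0\to\Gamma_*E\to0$. By duality,
\[
0\to Q_0^\vee(-3)\to Q_1^\vee(-3)\to\Gamma_*(G\omega)\to0
\]
is a minimal free resolution as well. Now $G\omega$ is either $F_0$, or the
product of $F_0$ by a negative line bundle. By (S1) or (S2), the module
$\Gamma_*(G\omega)$ vanishes in negative degrees and has no relations in
degrees $\le2$. Hence $\Gamma_*E$ is generated in degrees $\le0$. It follows
that $E$ is globally generated, and that
\begin{equation}\label{regular}
H^0(E(n))=P_n\,H^0(E)\quad(n\ge0),\qquad H^1(E(n))=0\quad(n\ge1),
\end{equation}
the second equality by Serre duality. Define $V$ and $F$ by \eqref{hull}.

{\it Condition} (S2). Let $K$ be the kernel of
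$H^0(E)\otimes\OO_{\PP^2}\to\nu_*E$. By \eqref{regular} we have
$H^1(K(2))=H^2(K(1))=0$, so $K(3)$ is globally generated. The bundle $F^\vee$
is the kernel of $H^0(E)\otimes\OO_Y\to E$. Hence the sections of $K(3)$ give
sections of $F^\vee(3)$ which generate it wherever $\nu$ is an isomorphism.
Dually, $F$ is a subsheaf of a direct sum of copies of $\OO_Y(3)$. Now (S2)
follows from Proposition~\ref{boundary}.

{\it Condition} (S1). Let $j\le2$. We show that $V\otimes P_j\to H^0(F(j))$
is bijective, which also gives $V=H^0(F)$. The map is injective, because
$H^0(G(j))=0$ by (S2) for $F_0$. By Lemma~\ref{plane}(ii) and Serre duality,
it is surjective if and only if the multiplication
\begin{equation}\label{mult}
H^0(E)\otimes H^0(\omega(-j))\to H^0(E\omega(-j))
\end{equation}
is surjective. Write $\omega(-j)=A(n)$, where $A=\OO(\delta)(-D)$ and
$n=a-3-j-\delta$. By \eqref{large}, we have $n-\delta\ge1$. Two general
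sections of $A$ give an exact sequence $0\to A^{-1}\to\OO_Y^2\to A\to0$. The
space $H^1(E(n)A^{-1})=H^1(E(n-\delta)(D))$ is a quotient of
$H^1(E(n-\delta))$, so it is zero. Consequently,
\[
H^0(E\omega(-j))=H^0(A)\,H^0(E(n))=H^0(A)\,P_n\,H^0(E).
\]
Since $H^0(A)P_n\subset H^0(\omega(-j))$, the map \eqref{mult} is surjective.
\end{proof}

\begin{lemma}\label{extension}
Let $0\to G_1\to G\to G_2\to0$ be an exact sequence of vector bundles, with
$G_1$ and $G_2$ admissible. If $H^1(G_1\omega)\to H^1(G\omega)$ is injective,
then $G$ is admissible. In particular, direct sums of admissible bundles are
admissible.
\end{lemma}

\begin{proof}
By Serre duality, the dual sequence is exact on global sections. Hence
$G^\vee$ is globally generated and, in the notation of \eqref{hull}, we have
exact sequences
\[
0\to V_1\to V\to V_2\to0,\qquad 0\to F_1\to F\to F_2\to0 .
\]
As $V\to V_2\to H^0(F_2)$ is surjective, the second sequence is exact on
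global sections, and $V\to H^0(F)$ is surjective. Now (S1) for $F$ follows
from the five lemma, and (S2) from the left exactness of $H^0$.
\end{proof}

\begin{lemma}\label{lift}
Let $G$ be admissible, with $V$ and $F$ as in \eqref{hull}. If
$N\in\mathcal P$ is trivial or positive, then
$V\otimes H^0(\omega N^{-1})\to H^0(F\omega N^{-1})$ is surjective.
\end{lemma}

\begin{proof}
For $N=\omega$ this is part of the definition. For the other positive $N$,
the target is zero by (S2). For trivial $N$, it holds because
$H^1(G\omega)\to V\otimes H^1(\omega)$ is bijective, by Serre duality.
\end{proof}

\subsection{Construction on the fibre product}

Fix $c\in\C$. Let $\pi_1=\pi$, and let $\pi_2:Y\to\PP^1$ be the morphism given
by the function $x-c$. Denote by $Z$ the fibre product of $\pi_1$ and
$\pi_2$, by $p_1,p_2:Z\to Y$ its projections, and put
\[
\Lambda=p_1^*\omega^{-1}\otimes p_2^*\omega .
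\]
The morphisms $p_i$ are finite and flat. Let $E_1,E_2$ be vector bundles on
$Y$, and write $\pi_{2*}E_2=\bigoplus_k\OO(n_k)$. Base change gives
\begin{equation}\label{basechange}
p_{1*}(p_1^*E_1\otimes p_2^*E_2)=\bigoplus_kE_1L^{n_k},
\qquad\text{where }H^0(E_2L^{-n_k})\ne0 .
\end{equation}
The symmetric formula holds for $p_{2*}$. In particular,
\begin{equation}\label{Lambda}
p_{1*}\Lambda^m=\bigoplus_kN_k^{-1},\qquad N_k=\omega^mL^{-n_k}.
\end{equation}
Each $N_k$ has a non-zero section, so it is trivial or positive. It can be
trivial only if $m=0$.

We call a vector bundle $M$ on $Z$ {\em admissible} if $p_{i*}(M\Lambda^m)$
is admissible for $i=1,2$ and for all $m\in\Z$. By \eqref{Lambda}, its
analogue for $p_2$, and Lemma~\ref{key} with $F_0=\OO_Y$, the bundle $\OO_Z$
is admissible.

\begin{lemma}\label{step}
Let $M$ be admissible on $Z$, and fix $i\in\{1,2\}$ and $m\in\Z$. Then $M$ is
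a sub-bundle of an admissible bundle $M'$ such that the map
$p_{i*}(M\Lambda^m)\to p_{i*}(M'\Lambda^m)$ factors through a trivial bundle.
\end{lemma}

\begin{proof}
By symmetry and by twisting, we may assume that the pair $(i,m)$ is $(1,0)$.
The letters $i$ and $m$ are now free again. Put $G=p_{1*}M$, and consider the
sequence \eqref{hull}. Let $M'$ be the push-out of the natural map
$p_1^*G\to M$ and of $p_1^*G\to V\otimes\OO_Z$. We obtain an exact sequence
\begin{equation}\label{pushout}
0\to M\to M'\to p_1^*F\to0,
\end{equation}
and a map $V\otimes\OO_Z\to M'$ which lifts $V\otimes\OO_Z\to p_1^*F$. By
construction, $G\to p_{1*}M'$ factors through $V\otimes\OO_Y$. It remains to
show that $M'$ is admissible.

Let $\Xi=\Lambda^m\otimes p_1^*\omega$. By \eqref{Lambda} and
Lemma~\ref{lift}, the map $V\otimes H^0(\Xi)\to H^0(p_1^*F\otimes\Xi)$ is
surjective. Thus every section of $p_1^*F\otimes\Xi$ lifts to $M'\Xi$, and
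$H^1(M\Xi)\to H^1(M'\Xi)$ is injective. Since
$\Lambda^m\otimes p_2^*\omega=\Lambda^{m+1}\otimes p_1^*\omega$, the
injectivity hypothesis of Lemma~\ref{extension} holds for all the sequences
\[
0\to p_{i*}(M\Lambda^m)\to p_{i*}(M'\Lambda^m)\to Q_{i,m}\to0,
\qquad Q_{i,m}=p_{i*}(p_1^*F\otimes\Lambda^m).
\]
We distinguish three cases.

If $i=1$ and $m\ne0$, then $Q_{1,m}=\bigoplus_kFN_k^{-1}$ with all $N_k$
positive. This bundle is admissible by Lemma~\ref{key}, and
Lemma~\ref{extension} applies.

If $i=2$, then \eqref{basechange} shows that $Q_{2,m}$ is a direct sum of line
bundles $N^{-1}$ with $N\in\mathcal P$ and $H^0(FN)\ne0$. By (S2), each such
$N$ is trivial or positive. Hence $Q_{2,m}$ is admissible, and
Lemma~\ref{extension} applies again.

If $i=1$ and $m=0$, then $Q_{1,0}=F\oplus\bigoplus_{j>0}FL^{-d_j}$ by
\eqref{splitting}. The map $V\otimes\OO_Y\to p_{1*}M'$ is the identity on $G$,
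and it induces the inclusion of the summand $F$. So we have an exact sequence
\[
0\to V\otimes\OO_Y\to p_{1*}M'\to\bigoplus_{j>0}FL^{-d_j}\to0 .
\]
The line bundles $L^{d_j}$ are positive and different from $\omega$. Hence
the last term is admissible by Lemma~\ref{key}, and
$H^0(F\omega L^{-d_j})=0$ by (S2). Lemma~\ref{extension} applies to this
sequence as well.
\end{proof}

\begin{proposition}\label{sheaf}
There is a quasi-coherent sheaf $M$ on $Z$, with non-zero fibre at every
closed point, such that the evaluation maps
\[
H^0(Z,M\Lambda^m)\otimes\OO_Y\longrightarrow p_{i*}(M\Lambda^m)
\]
are isomorphisms for $i=1,2$ and for all $m\in\Z$.
\end{proposition}

\begin{proof}
Start with $\OO_Z$ and apply Lemma~\ref{step} repeatedly, in such a way that
each pair $(i,m)$ is used infinitely often. Let $M$ be the union of the
bundles obtained. The inclusions are locally split, so all the fibres of $M$
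are non-zero. Each $p_{i*}(M\Lambda^m)$ is the direct limit of a sequence of
trivial bundles. Since $H^0(\OO_Y)=\C$, the maps between them are constant.
The limit is therefore of the form $W\otimes\OO_Y$, and $W$ is its space of
global sections.
\end{proof}


\section{Gorenstein curves as quantum homogeneous spaces}
\label{qhs}

In this section we read off a representation of $\HX$ from the sheaf of
Proposition~\ref{sheaf}. The powers of $\Lambda$ provide the iterated inverse
transposes. We then use these representations to prove faithful flatness.

\subsection{Representations of the Hopf algebra $\HX$}

For a point $o\in X$, let $\iota_o:B\to\HX$ be the composition of $\rho$ with
the evaluation of the first tensor factor at $o$. It is an algebra
homomorphism, and $\Delta\iota_o=(\iota_o\otimes\id)\rho$. Hence its image is
a right co-ideal sub-algebra. Note that $\iota_o(x)=x(o)+t$.

\begin{proposition}\label{modules}
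For every $c\in\C$, there is a non-zero left $\HX$-module $W$ on which $t$
acts as $c$. Moreover, $W\ne\iota_o(\m_y)W$ for all $o,y\in X$ with
$x(y)=x(o)+c$.
\end{proposition}

\begin{proof}
Let $M$ be as in Proposition~\ref{sheaf}. Put $M_m=M\Lambda^m$ and
$W_m=H^0(M_m)$, and let $q=\pi_1p_1=\pi_2p_2$. The line bundles
$\omega_i=\omega\otimes\pi_i^*\omega_{\PP^1}^{-1}$ satisfy
$\pi_{i*}\omega_i=(\pi_{i*}\OO_Y)^\vee$ and
$\Lambda=p_1^*\omega_1^{-1}\otimes p_2^*\omega_2$. We set
\[
M_{m+1/2}=M_m\otimes p_2^*\omega_2=M_{m+1}\otimes p_1^*\omega_1 .
\]
By Proposition~\ref{sheaf}, multiplication gives isomorphisms
\begin{align}
\pi_{2*}\OO_Y\otimes W_m&\cong q_*M_m\cong\pi_{1*}\OO_Y\otimes W_m,
\label{even}\\
\pi_{2*}\omega_2\otimes W_m&\cong q_*M_{m+1/2}\cong
\pi_{1*}\omega_1\otimes W_{m+1}.\label{odd}
\end{align}

By \eqref{splitting}, we have
$\pi_{i*}\omega_i=\OO\oplus\bigoplus_{j>0}\OO(d_j)$, where the projection on
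$\OO$ is the evaluation at $1$. Thus \eqref{odd} gives two surjections from
$q_*M_{m+1/2}$, onto $W_m\otimes\OO$ and onto $W_{m+1}\otimes\OO$. They have
the same kernel, namely the sum of the images of all maps from $\OO(1)$. We
use the induced isomorphisms $W_m\cong W_{m+1}$ to identify all the $W_m$
with one space $W$. We write $w_m$ for the section of $M_m$ given by
$w\in W$, and $\phi$ for the common surjection.

Over $\mathbb A^1$, write $b'=p_1^*b$ and $b''=p_2^*b$ for $b\in B$. Then $x'$
is the co-ordinate $x$ of $\mathbb A^1$, and $x''=x'+c$. Let $\lambda_j'$ and
$\lambda_j''$ be the bases of $\pi_{1*}\omega_1$ and $\pi_{2*}\omega_2$ dual
to $e_j'$ and $e_j''$. By the definition of $\phi$,
\begin{equation}\label{phi}
\phi(e_i'\lambda_j'w_{m+1})=\phi(e_i''\lambda_j''w_m)=\delta_{ij}\,w .
\end{equation}
Let $U^{(2m)}$ and $U^{(2m+1)}$ be the matrices of the isomorphisms
\eqref{even} and \eqref{odd}, that is,
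\[
e_j''w_m=\sum_ie_i'\big(U^{(2m)}_{ij}(x)\,w\big)_m,\qquad
\lambda_j''w_m=\sum_i\lambda_i'\big(U^{(2m+1)}_{ij}(x)\,w\big)_{m+1}.
\]
They are invertible matrices over $\End(W)[x]$. They satisfy \eqref{degree},
because \eqref{even} and \eqref{odd} are defined on the whole of $\PP^1$.

We compute $\phi(e_i'\lambda_j''w_m)$ in two ways, by expanding either
$\lambda_j''w_m$ or $e_i'w_m$. By \eqref{phi}, we obtain
$U^{(2m+1)}_{ij}=((U^{(2m)})^{-1})_{ji}$. In the same way,
$\phi(e_j''\lambda_i'w_{m+1})$ gives
$U^{(2m+2)}_{ij}=((U^{(2m+1)})^{-1})_{ji}$. These are the relations
\eqref{inverse}. Letting $t$ act as $c$, we have made $W$ into an
$\Hm$-module.

Over $\mathbb A^1$, identify $M$ with $B\otimes W$ by
$b\otimes w\mapsto b'w_0$. By \eqref{rho}, the action of $b''$ on $M$ is the
action of $\rho(b)$ on $B\otimes W$. Since $b\mapsto b''$ is an algebra
homomorphism, the relations of $\HX$ hold on $W$. Finally,
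$W/\iota_o(\m_y)W$ is the fibre of $M$ at the point $(o,y)$ of $Z$, which is
not zero.
\end{proof}

\subsection{Faithful flatness}

\begin{lemma}\label{torsion}
For every $\beta\in\C$, the element $t-\beta$ is not a zero divisor in $\HX$.
\end{lemma}

\begin{proof}
Suppose that $(t-\beta)h=0$, and choose a finite-dimensional space $V$ with
$\Delta h\in V\otimes\HX$. Let $R_c$ be the representation of
Proposition~\ref{modules}. The element $(\id\otimes R_c)\Delta h$ is
annihilated by $(t+c-\beta)\otimes1$. If it is not zero, then $V$ contains an
eigenvector of the multiplication by $t$, with eigenvalue $\beta-c$. This can
happen only for finitely many $c$. For any other $c$ we get, in Sweedler's
notation,
\[
h\otimes1=\sum h_{(1)}\otimes R_c(Sh_{(2)})\,R_c(h_{(3)})=0 .\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $X$ be a Gorenstein affine curve, and let $o$ be a smooth point of $X$.
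Then $\iota_o$ identifies $\C[X]$ with a right co-ideal sub-algebra of the
Hopf algebra $\HX$, and $\HX$ is faithfully flat as a left and as a right
$\C[X]$-module.
\end{theorem}

\begin{proof}
Write $H=\HX$, and let $B$ act on $B\otimes H$ by left multiplication through
$\rho$. This module is free, because $b\otimes h\mapsto\rho(b)(1\otimes h)$
is bijective, with inverse
$b\otimes h\mapsto\sum b_{(0)}\otimes S(b_{(1)})h$. Since $o$ is smooth,
$\m_o$ is a direct summand of some $B^n$, so $\m_o\otimes H$ is a direct
summand of $(B\otimes H)^n$. Hence
\[
0\to\m_o\otimes H\to B\otimes H\to H\to0
\]
is a projective resolution of $H$, on which $B$ acts through $\iota_o$.
Therefore the functor $\Tor_1^B(-,H)$ preserves injections.

This functor vanishes on $B$. By Lemma~\ref{torsion}, it also vanishes on
$B/(x-\beta)$ for all $\beta\in\C$. For a prime ideal $\mathfrak p$, the
module $B/\mathfrak p$ embeds in $B$ if $\mathfrak p$ is minimal, and in one
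of the Artinian rings $B/(x-\beta)$ if $\mathfrak p$ is maximal. Thus
$\Tor_1^B(B/\mathfrak p,H)=0$ for all $\mathfrak p$, and $H$ is a flat left
$B$-module. The proof on the right is the same. It uses the map
$b\otimes h\mapsto(1\otimes h)\rho(b)$, whose inverse is
$b\otimes h\mapsto\sum b_{(0)}\otimes hS^{-1}(b_{(1)})$.

Let $y\in X$, and take the module $W$ of Proposition~\ref{modules} for
$c=x(y)-x(o)$. Since $W\ne\iota_o(\m_y)W$, we have $H\ne\iota_o(\m_y)H$.
Moreover, $W$ is a module over the Artinian ring $B/(x-x(y))$, and its
localisation at $y$ is not zero. So it contains a non-zero vector annihilated
by $\iota_o(\m_y)$, whence $H\ne H\iota_o(\m_y)$. This proves faithful
flatness on both sides. In particular, $\iota_o$ is injective.
\end{proof}

\begin{corollary}
Every smooth complex affine curve is a quantum homogeneous space. So is every
complex affine curve which is a local complete intersection, and in
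particular every reduced complex plane curve, as conjectured in \cite{KT}.
\end{corollary}


\section{Relation with the canonical module}
\label{canonical}

In this section, $X$ is any affine curve, and $B=\C[X]$ is a right co-ideal
sub-algebra of an arbitrary Hopf algebra $H$. We show that the canonical
module $\omega_B$ inherits a co-action, and we deduce restrictions on $X$ and
on $H$.

\subsection{The Gorenstein property and pointed Hopf algebras}

Recall that a {\em Hopf module} is a right $B$-module and right $H$-co-module
$N$ such that the action $N\otimes B\to N$ is a map of co-modules.

\begin{lemma}\label{hopfmodule}
The canonical module $\omega_B$ has the structure of a Hopf module.
\end{lemma}

\begin{proof}
Choose a finite-dimensional right co-ideal $V\subset B$ which contains $1$
and generates $B$. The Rees algebra $A=\bigoplus_{n\ge0}V^nv^n$ is a finitely
generated graded co-module algebra of dimension two. The element $v$ is
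co-invariant, and $A/(v-1)=B$. The graded dual $A^*$ is a graded Hopf module
over $A$, with
\[
(\lambda b)(b')=\lambda(bb'),\qquad
\sum\lambda_{(0)}(b)\,\lambda_{(1)}=\sum\lambda(b_{(0)})\,S(b_{(1)}).
\]
The bar complex with terms $A^*\otimes A^{\otimes p}\otimes A/A_{\ge n}$
consists of graded Hopf modules, with $A$ acting on the last factor. Hence
the modules $T_n=\Tor_2^A(A^*,A/A_{\ge n})$ form an inverse system of graded
Hopf modules.

Now $T_n$ is the graded dual of $\Ext^2_A(A/A_{\ge n},A)$. The direct limit of
the latter modules is the local cohomology module $H^2_{A_+}(A)$. So the
degreewise inverse limit $\Omega$ of the $T_n$ is the graded dual of
$H^2_{A_+}(A)$. All the graded components involved are finite-dimensional.
Thus each component of $\Omega$ is identified, for large $n$, with the stable
image in the corresponding component of $T_n$, which is a sub-co-module.
Therefore $\Omega$ is a Hopf module.

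Write $A$ as a graded quotient of a polynomial ring $R$ in $k$ variables, one
of which is $v$. By graded local duality \cite[Section~3.6]{BH}, we have
$\Omega=\Ext_R^{k-2}(A,R(-k))$. Setting $v=1$ is exact on graded modules, so
the Hopf module $\Omega/(v-1)\Omega$ is $\omega_B$.
\end{proof}

The next proof uses the standard fact that faithful flatness excludes proper
co-stable ideals, cf.~\cite{MW}.

\begin{theorem}\label{converse}
Suppose that $H$ is faithfully flat as a left $B$-module. Then $X$ is
Gorenstein. If $H$ is pointed, then the canonical bundle of $X$ is trivial.
\end{theorem}

\begin{proof}
Let $E\ne0$ be a sub-co-module of $\omega_B$. Let $I\subset B$ be the ideal
spanned by the elements $\varphi(e)$, with $e\in E$ and
$\varphi\in\Hom_B(\omega_B,B)$. The module $\omega_B$ is torsion-free and of
rank one on each component, so it embeds in $B$, and $I\ne0$. For each
$\varphi$, the map
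\[
\widetilde\varphi:\omega_B\to B\otimes H,\qquad
n\mapsto\sum\Delta\big(\varphi(n_{(0)})\big)\,(1\otimes Sn_{(1)}),
\]
is linear for the action of $B$ on the first factor. Hence
$\widetilde\varphi(E)\subset I\otimes H$, and so
\[
\Delta\varphi(e)=\sum\widetilde\varphi(e_{(0)})\,(1\otimes e_{(1)})
\in I\otimes H .
\]
Thus $I$ is a non-zero right co-ideal. It contains an element $b$ with
$\varepsilon(b)=1$, whence $1=\sum b_{(1)}Sb_{(2)}\in IH$. By faithful
flatness, $I=B$.

Take $E=\omega_B$. At each point, some $\varphi:\omega_B\to B$ is then
surjective, and hence bijective. So $\omega_B$ is invertible, and $X$ is
Gorenstein. If $H$ is pointed, we can take $E$ of dimension one. Then some
$\varphi$ is surjective, and $\omega_B\cong B$.
\end{proof}

\subsection{Finite-dimensional representations}

The modules of Proposition~\ref{modules} were obtained by an infinite
process. We conclude by showing that this is in the nature of the problem.

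Let $\overline X$ be a smooth connected projective curve of genus $g\ge2$,
whose Jacobian $J$ satisfies $\End J=\Z$. Let $p$ be a point such that the
class $\theta=K_{\overline X}-(2g-2)p$ has infinite order in $J$. Both
conditions hold for a very general pair $(\overline X,p)$. Put
$X=\overline X\setminus\{p\}$, so that $\mathrm{Pic}\,X=J$ and $\theta$ is the
class of $\omega_B$. Let $o\in X$ be the point defined by the co-unit of $H$.

\begin{proposition}\label{finite}
For this curve $X$, every finite-dimensional left $H$-module $W$ is, as a
$B$-module, supported at $o$.
\end{proposition}

\begin{proof}
Let $w=\dim W$. The space $M=B\otimes W$ carries two commuting actions of
$B$, one on the first factor and one through $\Delta$. It is free of rank $w$
for both. Its support, with multiplicities, defines an effective
correspondence $\Sigma$ on $\overline X\times\overline X$ of bidegree $(w,w)$.
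Since $M$ is finite over both factors $X$, we have $\Sigma^*p=wp$.

Let $N$ be an invertible $B$-module, and form $N\otimes_BM$ by means of the
second action. For the first action, its determinant has the class
$\Sigma^*[N]$ in $\mathrm{Pic}\,X$. If $N$ is a Hopf module, then
\[
N\otimes_BM\to N\otimes W,\qquad
n\otimes(b\otimes\xi)\mapsto\sum n_{(0)}b\otimes n_{(1)}\xi,
\]
is an isomorphism for the first action. Its inverse sends $n\otimes\xi$ to
$\sum n_{(0)}\otimes(1\otimes S(n_{(1)})\xi)$. By Lemma~\ref{hopfmodule}, we
get $\Sigma^*\theta=w\theta$. By our assumptions, $\Sigma$ acts on $J$ as the
multiplication by $w$.

Let $\Delta_0$ be the diagonal. The correspondence $\Sigma-w\Delta_0$ has
bidegree $(0,0)$ and acts as zero on $J$, so it is numerically trivial
\cite[Section~11.5]{BL}. Write $\Sigma=e\Delta_0+\Sigma'$, where $e\le w$ and
$\Sigma'$ is effective and does not contain $\Delta_0$. Then
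\[
0\le\Sigma'\cdot\Delta_0=(w-e)(2-2g),
\]
so $e=w$ and $\Sigma'=0$. Thus $M$ is supported on the diagonal. Its fibre at
$o$ for the first action is $W$, which is therefore supported at $o$.
\end{proof}

\begin{remark}
By Theorem~\ref{main}, the curve of Proposition~\ref{finite} is a quantum
homogeneous space. Let $H$ be any Hopf algebra which makes it one. By
Theorem~\ref{converse}, $H$ is not pointed. For $y\ne o$, the module
$H/H\m_y$ is not zero, and all its simple quotients are infinite-dimensional
by Proposition~\ref{finite}. In particular, $H$ is not a finitely generated
algebra satisfying a polynomial identity.
\end{remark}


\end{document}
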